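\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb,amsmath,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\mc}{\mathcal}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Scal}{\operatorname{Scal}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\ddb}{i\partial\bar\partial}
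\newcommand{\bs}{\backslash}

\newtheoremstyle{break}{}{}{\itshape}{}{\bfseries}{.}{\newline}{}
\theoremstyle{break}
\newtheorem{mainthm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Near a singular point, a nearly K\"ahler conifold is modelled on a Calabi--Yau cone. Schiemanowski conjectured that no smooth nearly K\"ahler manifold is Gromov--Hausdorff close to the conifold if all asymptotically conical Calabi--Yau manifolds with this cone have rate below $-3$. We prove this conjecture, with no assumption on the bubbles that form.

The proof rests on a topological rigidity theorem for singular asymptotically conical Calabi--Yau spaces. We also show that every six dimensional Calabi--Yau cone with smooth link is the cone at infinity of a smooth Calabi--Yau manifold.

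The corresponding conjecture for nearly $G_2$ conifolds is proven for singularities modelled on the cone over $\CP^3$.
\end{abstract}

\title[Obstructions to desingularization]{Gromov--Hausdorff obstructions to the desingularization of nearly K\"ahler and nearly G\textsubscript{2} conifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The cone $C=(0,\infty)\times L$ over a closed Sasaki--Einstein $5$-manifold $L$, with the metric $g_C=dr^2+r^2g_L$, is Calabi--Yau. The cone over a nearly K\"ahler $6$-manifold carries a torsion free $G_2$ structure \cite{Baer}. These cones are the local models for the singular points of nearly K\"ahler and nearly $G_2$ conifolds. They are also the models at infinity of asymptotically conical (AC) Calabi--Yau and $G_2$ manifolds. One may therefore try to remove a singular point by inserting a small copy of an AC manifold.

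Schiemanowski \cite{Sch} found an obstruction. If a conifold is the endpoint of a smooth curve of such desingularizations, then the forms $\omega^2$ and $\Real\Omega$, respectively $*\varphi$, are exact on the AC manifold. If its rate is below $-3$, respectively $-7/2$, he showed that the AC manifold is then Euclidean. He conjectured that the same condition on the rate excludes all Gromov--Hausdorff approximations \cite[Conjectures 1 and 2]{Sch}. Our main result proves the nearly K\"ahler conjecture.

\begin{mainthm}
\label{thm:NK}
Let $C$ be a six dimensional Calabi--Yau cone other than $\C^3$. Suppose that
\begin{equation}
\tag{F}\label{F}
\text{every AC Calabi--Yau manifold asymptotic to $C$ has rate $\nu<-3$.}
\end{equation}
Then $C$ is not a tangent cone of any Gromov--Hausdorff limit of closed nearly K\"ahler $6$-manifolds.

In particular, if a nearly K\"ahler conifold $\overline X$ has a singularity modelled on $C$, then there is $\epsilon>0$ such that $d_{GH}(M,\overline X)\geq\epsilon$ for every closed nearly K\"ahler $6$-manifold $M$.
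\end{mainthm}

Flat cones satisfy \eqref{F}. Thus no nearly K\"ahler orbifold with an isolated singular point, such as $S^6/\Z_3$, is a limit of smooth nearly K\"ahler manifolds.

A sequence converging to $\overline X$ can be rescaled to converge to a Ricci flat space $Y$ asymptotic to $C$. If $Y$ were smooth, exactness would pass to the limit and one could argue as in \cite{Sch}. However, $Y$ may have singularities, even non-isolated ones, at which further bubbles form. Then \eqref{F} does not refer to $Y$, and the primitives on the approximating manifolds may diverge near the singular set. The next theorem deals with the second problem.

\begin{mainthm}
\label{thm:top}
Let $(M_i,g_i,p_i)$ be complete Einstein $6$-manifolds with Einstein constants $0\leq\Lambda_i\to0$, converging without collapse to $(Y,p)$. Let $(\omega_i,\Omega_i)$ be compatible $\SU(3)$ structures whose covariant derivatives tend to zero uniformly. Suppose that, outside a compact set, $Y$ is smooth and AC of rate $\nu<-3$.

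If $\omega_i^2$ and $\Real\Omega_i$ are exact for all $i$, then $Y$ is isometric to its cone at infinity.
\end{mainthm}

For a constant sequence this is the Calabi--Yau rigidity theorem of \cite{Sch}. The bound on $\nu$ is sharp. The Stenzel metric on $T^*S^3$ has rate $-3$ and an exact K\"ahler form, and since $b_3=1$, a change of phase makes $\Real\Omega$ exact.

For the first problem, we graft the end of $Y$ onto a smooth AC manifold, to which \eqref{F} does apply. This requires one such manifold to start from.

\begin{mainthm}
\label{thm:exist}
Every six dimensional Calabi--Yau cone with smooth link is the cone at infinity of a smooth AC Calabi--Yau manifold.
\end{mainthm}

So \eqref{F} is never vacuous. In dimension eight the statement fails for $\C^4/\{\pm1\}$, see \cite{CH}. Theorem \ref{thm:exist} comes from an equivariant local version of the smoothing argument of Namikawa and Steenbrink \cite{NS}, together with the existence theorem of Conlon and Hein \cite{CH}.

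The construction of $Y$ and the grafting also work in dimension seven. Our proof of theorem \ref{thm:top} uses complex geometry and has no $G_2$ analogue, but for one cone symmetry can take its place.

\begin{mainthm}
\label{thm:G2}
The $G_2$ cone over the homogeneous nearly K\"ahler manifold $\CP^3$ is not a tangent cone of any Gromov--Hausdorff limit of closed nearly $G_2$ manifolds. In particular, no nearly $G_2$ conifold with a singularity modelled on this cone is such a limit.
\end{mainthm}

This covers the sine cone over $\CP^3$. We do not prove the nearly $G_2$ conjecture for other cones, including the cone over the flag manifold.

Obstructions to the desingularization of Einstein orbifolds were found by Biquard \cite{Biquard}. Ozuch \cite{Ozuch1,Ozuch2} extended them to Gromov--Hausdorff convergence and excluded desingularizations of spherical orbifolds under assumptions on the bubbles. In the opposite direction, Foscolo and Haskins \cite{FH} use AC bubbles to construct nearly K\"ahler manifolds, and Salamon and Singhal \cite{SS} recently desingularized one end of the nearly $G_2$ sine cone over $(S^3\times S^3)/\Z_4$.

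Sections \ref{sec:cones} and \ref{sec:analysis} contain preliminaries. In section \ref{sec:bubble} we construct $Y$, using the \L ojasiewicz inequality of Colding and Minicozzi \cite{CM}. Theorem \ref{thm:exist} is proven in section \ref{sec:exist}. Section \ref{sec:graft} contains the grafting argument, in which a theorem of Sun and Zhang \cite{SZ} rules out logarithmic convergence. Theorem \ref{thm:top} is proven in section \ref{sec:top}, with the help of the approximate potentials of \cite{BH,Sch}. Section \ref{sec:proofs} completes the proofs of theorems \ref{thm:NK} and \ref{thm:G2}.

\section{Cones, ends and limit spaces}
\label{sec:cones}

Throughout, $n\in\{6,7\}$, links are closed and connected, and $c$ denotes a positive constant that may change from line to line. We write $\Delta=\tr\nabla^2$ and $\Delta_H=dd^*+d^*d$. As in \cite{Sch}, put $\Theta(\varphi)=*_{g_\varphi}\varphi$. Nearly K\"ahler and nearly $G_2$ structures \textit{at scale $\lambda>0$} are defined by
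\[
d\omega=-3\lambda\Real\Omega,\quad d\Imag\Omega=2\lambda\omega^2,\qquad\text{respectively}\qquad d\varphi=4\lambda\Theta(\varphi).
\]
Their metrics are Einstein with constant $(n-1)\lambda^2$, and the covariant derivatives of their forms are bounded by $c\lambda$. The forms $\omega^2$, $\Real\Omega$ and $\Theta(\varphi)$ are exact.

\subsection{Ends}
Let $\overline C=C\cup\{o\}$ be the completed cone. The statements $T=O(r^\nu)$ and $T=o(1)$ always include the same bound on $r^k|\nabla^kT|$ for every $k$.

\begin{defn}
An \textit{end} is a torsion free $\SU(3)$ or $G_2$ structure, or just a Ricci flat metric, on $(r_0,\infty)\times L$. It is \textit{weakly asymptotic} to $C$ if its difference from the structure on $C$ is $o(1)$. It has \textit{rate} $\nu<0$ if this difference is $O(r^\nu)$ in suitable coordinates near infinity.
\end{defn}

Integration along rays shows that parallel forms converge at least as fast as the metric. So the rate can be read off from the metric alone.

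\begin{lemma}
\label{lemma:F}
Condition \eqref{F} holds if $g_C$ is flat. In general it depends only on $g_C$, and not on the compatible parallel $\SU(3)$ structure.
\end{lemma}
\begin{proof}
A Ricci flat AC $6$-manifold with flat cone has rate $-5$ by \cite{BKN}. A non-flat cone is irreducible by Gallot's theorem, and so has holonomy $\SU(3)$. Its compatible parallel structures are therefore $(\omega_C,e^{i\theta}\Omega_C)$ and $(-\omega_C,e^{i\theta}\overline\Omega_C)$. The same changes can be made on any AC manifold.
\end{proof}

\subsection{Limit spaces}
A \textit{limit space} is a non-collapsed pointed Gromov--Hausdorff limit $(Y,p)$ of complete $n$-manifolds $(M_i,g_i,p_i)$ with $\Ric=\Lambda_ig_i$ and $0\leq\Lambda_i\to0$. Let $\cR$ and $\cS$ be its regular and singular sets. We use the following results.
\begin{enumerate}
\item[(L1)] Volumes of balls converge. The set $\cR$ is a connected, smooth, Ricci flat manifold, and $Y$ is its metric completion. On compact subsets of $\cR$ the convergence is realized by embeddings $\Phi_i$ into $M_i$ with $\Phi_i^*g_i\to g$ smoothly \cite{Anderson,Colding,CC}.
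\item[(L2)] In a fixed ball, the points of regularity scale at most $\epsilon$ have volume at most $c\epsilon^4$ \cite{CN,JN}. Hence $\dim\cS\leq n-4$. Moreover there are smooth $\zeta_\epsilon:\cR\to[0,1]$, vanishing near $\cS$, with $\epsilon|\nabla\zeta_\epsilon|+\epsilon^2|\nabla^2\zeta_\epsilon|\leq c$, such that $\{\zeta_\epsilon\neq1\}$ has volume at most $c\epsilon^4$ in the ball.
\end{enumerate}
Suppose the $M_i$ carry compatible $\SU(3)$ or $G_2$ structures whose covariant derivatives tend to zero uniformly. Then a subsequence converges, locally uniformly on $\cR$, to a torsion free structure. We always pass to such a subsequence.

\begin{defn}
A \textit{bubble with cone $C$} is a limit space which, outside a compact set, is smooth and weakly asymptotic to $(C,g_C)$. On a bubble, $\chi$ denotes a cutoff function supported in the end and equal to $1$ near infinity.
\end{defn}

A bubble has Euclidean volume growth. The Li--Yau estimates pass to the limit \cite{Ding} and give the following.
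\begin{enumerate}
\item[(L3)] On a bubble the Euclidean Sobolev inequality holds. There is a Green's function with $0<G(x,y)\leq c\,d(x,y)^{2-n}$ and $|\nabla G|\leq c\,d(x,y)^{1-n}$.
\end{enumerate}

\section{Analysis on bubbles}
\label{sec:analysis}

Let $Y$ be a bubble with cone $C$. Here and below, ``locally bounded'' and ``locally $L^2$'' refer to bounded subsets of $Y$. The functions $\zeta_\epsilon$ give Stokes' theorem in the following form. If an $(n-1)$-form $\sigma$ on $\cR$ is locally $L^2$, if $d\sigma$ is integrable and if $r^{n-1}|\sigma|\to0$, then $\int_\cR d\sigma=0$. Likewise, if a tensor $s$ is locally bounded and $\Delta s=0$, then testing $\Delta|s|^2=2|\nabla s|^2$ against cutoff functions shows that $\nabla s$ is locally $L^2$.

\begin{lemma}
\label{lemma:sub}
Let $w\geq0$ be continuous on $\cR$, or on its intersection with a ball in case (1).
\begin{enumerate}
\item If $\Delta w\geq-cw$ on $\cR\cap B_\rho$ and $w\in L^4(B_\rho)$, then $w$ is bounded on every smaller concentric ball.
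\item If $\Delta w\geq0$ on $\cR$, $w$ is locally $L^2$ and $w\to0$ at infinity, then $w=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By (L2) and H\"older's inequality, $\int_{B_\rho}|\nabla\zeta_\epsilon|^2w^2\to0$. Test the inequality against $\zeta_\epsilon^2\eta^2w\min(w,k)^q$, where $\eta$ is a cutoff function of the ball, and let $\epsilon\to0$. This gives the usual Caccioppoli inequalities, and Moser iteration applies by (L3).

(2) Let $0\leq f\in C_c^\infty(\cR)$ and $h=\int Gf$. Let $\eta_\rho$ cut off at $r\sim\rho$. Then $0\leq\int w\,\Delta(\zeta_\epsilon\eta_\rho h)$. The terms with derivatives of $\zeta_\epsilon$ are bounded by $c\|w\|_{L^2(\{\zeta_\epsilon\neq1\})}$. Those with derivatives of $\eta_\rho$ are bounded by $c\sup_{r\sim\rho}w$. In the limit we get $\int wf\leq0$.
\end{proof}

\begin{lemma}
\label{lemma:poisson}
Let $2-n<\mu<0$, and let $f=O(r^{\mu-2})$ be a bounded smooth function or vector field on $\cR$. Then $\Delta v=f$ has a bounded smooth solution $v=O(r^\mu)$ on $\cR$. For functions, $v$ is Lipschitz.
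\end{lemma}
\begin{proof}
For functions take $v=-\int Gf$ and use (L3). For vector fields solve the Dirichlet problem on a compact exhaustion of $\cR$. By Kato's inequality the solutions are bounded by $\int G|f|$, so a subsequence converges. Rescaled elliptic estimates on the end bound the derivatives.
\end{proof}

If the end has rate $\nu\in(-n,-2)$, apply this to $f=n-\Delta(\chi r^2/2)$. We obtain an \textit{approximate potential} $u$ with
\begin{equation}
\label{eq:u}
\Delta u=n,\qquad u=\tfrac12r^2+O(r^{\nu+2}).
\end{equation}
The field $\nabla u$ is harmonic and locally bounded, so $\Hess u$ is locally $L^2$. The next lemma replaces Tashiro's theorem.

\begin{lemma}
\label{lemma:cone}
If $u\in C^\infty(\cR)$ satisfies $\Hess u=g$, and $2u/r^2\to1$ at infinity, then $Y$ is isometric to $\overline C$.
\end{lemma}
\begin{proof}
After adding a constant we have $|\nabla u|^2=2u$. So $b=\sqrt{2u}$ extends to a $1$-Lipschitz function on $Y$. For $h\in C_c^\infty(0,\infty)$, the divergence theorem for $h(u)\nabla u$ gives $\int(nh(u)+2uh'(u))=0$. The set $\{u=0\}$ has measure zero, so $\vol\{b<s\}$ is a constant multiple of $s^n$. Letting $s\to\infty$ shows that it equals $\vol B_s(o)$.

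In particular $b$ has a zero $y$, and $B_s(y)\subset\{b<s\}$. The Bishop--Gromov inequality now gives $\vol B_s(y)=\vol B_s(o)$ for all $s$. By \cite{CC}, $Y$ is a metric cone, and so it equals its cone at infinity.
\end{proof}

\section{The first bubble}
\label{sec:bubble}

\begin{prop}
\label{prop:bubble}
Let $C$ be a Ricci flat cone with smooth link and $\overline C\neq\R^n$. Suppose $(M_i,g_i,p_i)\to(\overline C,o)$, where $g_i$ is complete with Einstein constant $0\leq\Lambda_i\to0$.

Then there are $q_i\in M_i$ and $t_i\to0$ such that a subsequence of $(M_i,t_i^{-2}g_i,q_i)$ converges to a bubble $Y$ with cone $C$, which is not isometric to $\overline C$. Every parallel form on the end of $Y$ differs by $o(1)$ from a parallel form on $C$.
\end{prop}

The main point is that the link cannot drift between the scales $t_i$ and $1$. Put $m=n-1$. Colding and Minicozzi \cite[\S1, properties (1)--(3)]{CM} consider the functional
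\[
\mc F(k,w)=\frac1{1-m}\int_L\Big(w^3-\frac{w\Scal_k}{m-1}\Big)\vol_k
\]
on metrics $k$ and positive functions $w$ with $\int_Lw\vol_k=\vol S^m$. The pair $(w_0^{-2}g_L,w_0)$, with $w_0$ constant, is a critical point. They prove that $|\mc F-\mc F_0|\leq c\|\nabla\mc F\|^{1+\alpha}$ near it, for some $\alpha>0$. Here $\mc F_0$ is the critical value and $\nabla\mc F$ is the constrained gradient.

Given $h$ close to $g_L$ in $C^3$, take $w^{m-1}=\vol(h)/\vol S^m$ and $k=w^{-2}h$. Then $\nabla\mc F$ is bounded by a multiple of $\Ric_h-(m-1)h$. Also $\mc F-w^2\vol S^m$ is a multiple of the mean value of $\Scal_h-m(m-1)$. Hence
\begin{equation}
\label{eq:loj}
|\vol(h)-\vol(g_L)|\leq c\|\Ric_h-(m-1)h\|_{C^1}^{1+\alpha}+c\|\Scal_h-m(m-1)\|_{C^0}.
\end{equation}

\begin{proof}[Proof of proposition \ref{prop:bubble}]
\textit{Step 1: the scale.}
Fix $\theta$ with $\vol L/\vol S^m<\theta<1$. For $q\in M_i$ let $s(q)>0$ be the largest $s$ for which $B_s(q)$ has at least $\theta$ times the Euclidean volume. Choose $q_i\in B_1(p_i)$ with $s(q_i)\leq2\inf_{B_1(p_i)}s$. Volume convergence gives $s(p_i)\to0$, and so $q_i\to o$.

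Fix a metric for pointed Gromov--Hausdorff convergence and a small $\epsilon>0$. Let $t_i$ be the largest $t\leq1$ for which $(M_i,t^{-2}g_i,q_i)$ has distance $\epsilon$ from $(\overline C,o)$. It exists because $M_i$ is smooth, and $t_i\to0$. Let $(Y,q)$ be a subsequential limit at this scale.

Suppose that $Y$ is isometric to $\overline C$. Then $q\neq o$, so $q$ is regular and $s(q_i)/t_i$ is bounded below. But points $q_i'$ converging to the vertex of $Y$ have $s(q_i')/t_i\to0$. This contradicts the choice of $q_i$.

\textit{Step 2: the neck.}
By (L1), for small $\epsilon$ and each $t\in[t_i,1]$, an annulus of scale $t$ about $q_i$ is $C^5$ close to an annulus of $C$ after rescaling. All higher derivatives are uniformly bounded. The Jacobi operator $\Delta_{g_L}+m$ of the link is invertible, by the theorem of Lichnerowicz and Obata. The implicit function theorem therefore gives a locally unique hypersurface of constant mean curvature $me^{-\tau}$ near $\{r=e^\tau\}$, for $\log t_i\leq\tau\leq0$. By uniqueness, these hypersurfaces form a smooth foliation. Such foliations are also used in \cite{Ozuch1}.

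Along the normal flow,
\[
g_i=e^{2\tau}(f^2d\tau^2+h_\tau),
\]
where $f$ is close to $1$ and each $h_\tau$ is close to $g_L$ up to a diffeomorphism. Write the second fundamental form as $e^\tau(h+K)$ with $K$ trace free, and put $\ell=\Lambda_ie^{2\tau}$. The variation formulas and the Gauss equation read
\begin{gather*}
h'=2(f-1)h+2fK,\qquad(\Delta_h+m)(f-1)=-(|K|^2+\ell)f,\\
\Scal_h=m(m-1)-|K|^2+(m-1)\ell.
\end{gather*}
Thus $V(\tau)=\vol(h_\tau)-\vol(g_L)$ satisfies
\[
V'=m\int_L(f-1)=-\int_Lf(|K|^2+\ell)\leq0.
\]
Let $I$ be an interval of length between $1$ and $2$, and let $k_I^2$ be the decrease of $V$ on $I$. On $I\times L$, the $L^2$ norms of $K$, $f-1$ and $\ell$ are at most $ck_I$. By interpolation with the bounds on higher derivatives, their $C^l$ norms are at most $c_{l,\delta}k_I^{1-\delta}$, for every $l$ and every $\delta>0$. The same bound holds for $h'$. By the Einstein equation it also holds for $\Ric_h-(m-1)h$. Since $\ell\leq ck_I^2$, inequality \eqref{eq:loj} gives $|V|\leq ck_I^{1+2\beta}$ on $I$, for some fixed $\beta\in(0,1/2)$.

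Put $\sigma=\beta/(1+2\beta)$. The decrease of $\operatorname{sign}(V)|V|^\sigma$ on $I$ is at least
\[
\sigma(\max_I|V|)^{\sigma-1}k_I^2\geq c^{-1}k_I^{1-\beta}.
\]
Take $\delta=\beta$ and sum over intervals. For $b\geq a+1$ we obtain
\begin{equation}
\label{eq:length}
\int_a^b\big(\|h'\|_{C^l}+\|f-1\|_{C^l}\big)\,d\tau\leq c_l\big(|V(a)|^\sigma+|V(b)|^\sigma\big).
\end{equation}
The norms refer to $d\tau^2+h_\tau$ and include $\tau$-derivatives.

\textit{Step 3: the end of $Y$.}
After shifting $\tau$ by $\log t_i$, the foliations converge to a foliation of the complement of a compact set in $Y$, with $\tau\in(0,\infty)$. Step 2 holds there with $\ell=0$. Since $V$ is bounded and monotone, $k_I\to0$ at infinity, and so $V\to0$. By \eqref{eq:length}, $h_\tau$ converges smoothly to a metric $h_\infty$, and $f\to1$.

Now apply \eqref{eq:length} on $M_i$ to the interval $[\log t_i+a,0]$. The leaf $\tau=0$ converges to $(L,g_L)$. Let $i\to\infty$ and then $a\to\infty$. It follows that $h_\infty$ has bi-Lipschitz distance zero from $g_L$, so the two are isometric. With $r=e^\tau$, the end of $Y$ is weakly asymptotic to $C$.

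Finally, let $\gamma$ be a parallel $j$-form on the end. Then $e^{-j\tau}\gamma$ solves a linear differential equation in $\tau$ whose coefficients are bounded by $c(|h'|+|df|)$. It converges by \eqref{eq:length}. The rescalings of $\gamma$ are parallel for metrics converging smoothly to $g_C$. So the convergence is smooth and the limit is parallel.
\end{proof}

\section{Existence of asymptotically conical Calabi--Yau manifolds}
\label{sec:exist}

Let $C$ be a six dimensional Calabi--Yau cone. Then $\overline C$ is a normal affine threefold, Gorenstein with at worst a canonical singularity at $o$. It carries an action of the complexification $\mathbb T$ of the Reeb torus \cite{CH}. The \textit{weight} of a $\mathbb T$-eigenvector is its eigenvalue under $\mc L_{r\partial_r}$. Non-constant eigenfunctions on $\overline C$ have positive weight, and $\Omega_C$ has weight $3$.

By \cite[Corollary 1.4.3]{BCHM} there is a projective crepant morphism $X\to\overline C$, an isomorphism over $C$, with $X$ terminal and $\Q$-factorial. It is obtained by running a minimal model program on an equivariant resolution, so the connected group $\mathbb T$ acts on $X$. We have $H^j(X,\cO_X)=0$ for $j>0$, since canonical singularities are rational. The singular points $x_1,\dots,x_s$ of $X$ are isolated hypersurface singularities \cite{Reid}, and they are fixed by $\mathbb T$.

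Near $x_a$ write $X=\{F=0\}\subset\C^4$ equivariantly, with $F$ of weight $d_a$. The space $T^1_{x_a}=\cO/(F,\partial F)$ of first order deformations is a cyclic module. It is generated by the smoothing $e_a$, which has weight $-d_a$.

\begin{lemma}
\label{lemma:weight}
For every $a$ we have $d_a\geq3$.
\end{lemma}
\begin{proof}
Let $d=d_a$ and let $w_1,\dots,w_4$ be the weights of the coordinates. The residue formula for $\Omega$ gives $\sum w_j-d=3$. By the equivariant splitting lemma, $F=Q(z')+H(z'')$, where $Q$ is a nondegenerate quadratic form and $H$ vanishes to order at least $3$. The weights of $z'$ have mean value $d/2$. Put $\bar w_j=1/2$ for these variables.

The singularity is isolated, so for each variable $z_j$ of $H$ some monomial $z_j^{m_j}z_{k(j)}$ with $m_j\geq2$ occurs in $H$. Hence $w_j=(d-w_{k(j)})/m_j$. This is a fixed point equation for a contraction. For $d=1$ the contraction preserves the cube with sides $[0,1/2]$. So $w_j=d\bar w_j$ with $0<\bar w_j\leq1/2$, and
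\[
3=d\Big(\sum\bar w_j-1\Big).
\]
Thus $d\neq0$, and $F$ has degree $1$ for the weights $\bar w$. Since the singularity is canonical, $\sum\bar w_j>1$ \cite{Reid}. The bracket therefore lies in $(0,1]$.
\end{proof}

First order deformations of $X$ are classified by $T^1=\Ext^1(\Omega^1_X,\cO_X)$, and obstructions lie in $T^2=\Ext^2(\Omega^1_X,\cO_X)$. The first part of the next lemma follows the method of \cite{NS}.

\begin{lemma}
\label{lemma:T}
For each $a$ there is an eigenvector $\eta_a\in T^1$ of weight $-d_a$ whose image generates $T^1_{x_a}$. The space $T^2$ has pure weight $-3$.
\end{lemma}
\begin{proof}
Let $U=X_\reg$. Contraction with $\Omega$ identifies $T_U$ with $\Omega^2_U$ and raises weights by $3$. Since $X$ has depth $3$, restriction gives $T^1\cong H^1(U,\Omega^2)$ and $T^2\subset H^2(U,\Omega^2)$.

Let $\mu:\widetilde X\to X$ be an equivariant resolution which is an isomorphism over $U$, with simple normal crossing exceptional divisor $B$. Put $\mc G=\Omega^2_{\widetilde X}(\log B)(-B)$. This is the sheaf of $2$-forms that restrict to zero on each component of $B$.

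Let $X'\to\widetilde X$ be a further equivariant modification over $o$, such that the preimages $E'$ of $o$ and $B'$ of $B$ are simple normal crossing divisors. There is an exact sequence
\[
0\to\Omega^2_{X'}(\log E')(-E')\to\Omega^2_{X'}(\log B')(-B')\to\bigoplus_{E\not\subset B'}\Omega^2_E\to0,
\]
where $E$ runs over components of $E'$. By Steenbrink's vanishing theorem \cite{Steenbrink}, $H^2$ of the first sheaf vanishes. Pullback from $H^2(\widetilde X,\mc G)$ to $H^2$ of the middle sheaf is injective, since the trace map is a left inverse. So a class in $H^2(\widetilde X,\mc G)$ is determined by its integrals over the divisors $E\not\subset B'$. The same argument with $B$ and $B'$ omitted shows that $\mathbb T$ acts trivially on $H^2(\widetilde X,\Omega^2)$.

Since $X$ has isolated hypersurface singularities, $T^2$ is a quotient of $H^2(X,T_X)$. By \cite{GKKP}, $2$-forms on $U$ extend to $\widetilde X$, so $T_X\cong\mu_*\Omega^2_{\widetilde X}$. Hence $T^2\subset H^2(U,\Omega^2)$ lies in the image of $H^2(\widetilde X,\Omega^2)$. This proves the second claim.

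Let $B_a=\mu^{-1}(x_a)$. We show that $H^2_{B_a}(\mc G)\to H^2(\widetilde X,\mc G)$ is zero. A class in the image is represented by a $\bar\partial$-closed $(2,2)$-form $\alpha$, supported near $B_a$, that restricts to zero on the components of $B$. If $E$ is contracted in $\widetilde X$, then $\int_E\alpha=0$. Otherwise $E\not\subset B'$ maps to a divisor of $X$. By $\Q$-factoriality, a multiple of this divisor is cut out near $x_a$ by a function $h$. The Poincar\'e--Lelong formula gives $\int_{\operatorname{div}(\mu^*h)}\alpha=0$, and again $\int_E\alpha=0$.

It follows that $H^1(U,\Omega^2)\to H^2_{B_a}(\mc G)$ is surjective. This map factors through the $\cO$-linear coboundary map $\tau_a:T^1_{x_a}\to H^2_{B_a}(\mc G)$. For a Gorenstein terminal singular point, $\tau_a\neq0$ by \cite[Theorem 1.1]{NS}; see also \cite{Sano}. Choose $\eta_a\in T^1$ with $\tau_a(\eta_a)=\tau_a(e_a)$. Since $\ker\tau_a$ is a proper submodule, the image of $\eta_a$ equals $e_a$ modulo the maximal ideal. Finally, project $\eta_a$ to the eigenspace with the character of $e_a$.
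\end{proof}

\begin{proof}[Proof of theorem \ref{thm:exist}]
Let $t_a$ be a variable with character opposite to that of $\eta_a$. We extend the invariant first order deformation $\sum t_a\eta_a$ equivariantly, order by order \cite{Rim}. The obstruction at order $k\geq2$ is an invariant element of $T^2\otimes(t)^k/(t)^{k+1}$. By lemmas \ref{lemma:weight} and \ref{lemma:T}, all weights of this space are at least $3k-3>0$. So the obstruction vanishes. Since $H^1(\cO_X)=H^2(\cO_X)=0$, the regular functions, the form $\Omega$ and a linearized relatively ample line bundle lift to each order.

The $t_a$ have positive weight, so the formal family can be algebraized by passing to the span of the eigenvectors in its section ring, as in \cite{Pinkham} and the appendix of \cite{Namikawa}. We obtain equivariant morphisms $\mc X\to\mc C\to\C^s$ with central fibre $X\to\overline C$. Both $\mc X$ and $\mc C$ are flat over $\C^s$, $\mc C$ is affine, and $\mc X$ is projective over $\mc C$.

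A one-parameter subgroup of $\mathbb T$ contracts $\mc C$ to $o$. Hence every non-empty closed invariant subset of $\mc C$ or $\mc X$ meets the fibre over $o$. Open conditions therefore spread from the central fibre: each $\mc C_t$ is normal, $\mc X_t\to\mc C_t$ is birational, and $\mc X_t$ has trivial canonical sheaf. The total space $\mc X$ is smooth at $x_a$, because $\eta_a$ generates $T^1_{x_a}$. So $\mc X$ is smooth everywhere. For general $t$, the fibre $\mc X_t$ is then a smooth quasi-projective crepant resolution of $\mc C_t$.

Conlon and Hein \cite[Theorem A]{CH} prove that a K\"ahler crepant resolution of a deformation of $\overline C$ of negative $\xi$-weight carries an AC Calabi--Yau structure with cone $C$. Here $\xi$ is the Reeb field, and the condition means the following. There are $\xi_j\to\xi$ and $c_j>0$ such that $c_j\xi_j$ generates an effective circle action. For each $j$, the variety degenerates to $\overline C$ in a $\C^*$-equivariant family over $\C$ which contracts to $o$. The family is trivial modulo the $k_j$-th power of the parameter, the parameter has weight $\mu_j$, and $k_j\mu_j/c_j$ is bounded away from zero.

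To check this, take rational $\xi_j\to\xi$, and let $m_{aj}$ be the integer weight of $t_a$ under $c_j\xi_j$. Pull back $\mc C$ by $z\mapsto(z^{m_{aj}}t_a)_a$. Then $\mu_j=1$ and $k_j\geq\min_am_{aj}$, while $m_{aj}/c_j\to d_a\geq3$. If $s=0$, use the trivial family.
\end{proof}

\section{Grafting of ends}
\label{sec:graft}

Let $N$ be an AC Calabi--Yau or $G_2$ manifold of dimension $n$ with cone $C$. If $n=6$, we work with $S^1$-invariant forms on $S^1\times N$, and put
\[
\varphi_N=dt\wedge\omega+\Real\Omega,\qquad\Theta(\varphi_N)=\tfrac12\omega^2-dt\wedge\Imag\Omega.
\]
We denote by $C^k_\mu$ and $C^{k,\alpha}_\mu$ the usual spaces of weight $r^\mu$. The following lemma is a version of Joyce's perturbation argument \cite{Joyce}. It does not require $\varphi-\varphi_N$ to decay.

\begin{lemma}
\label{lemma:perturb}
Let $\epsilon>0$ be small. Let $\mu=-n/2+\epsilon$; if $n=7$ or $b_2(L)=0$, we also allow $\mu=-n/2-\epsilon$. Let $\varphi$ and $\psi$ be closed forms with $\varphi-\varphi_N=O(1)$ and $\Theta(\varphi)-\psi=O(r^\mu)$.

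If $\delta=\|\varphi-\varphi_N\|_{C^2_0}+\|\Theta(\varphi)-\psi\|_{C^2_\mu}$ is small enough, then there is $\beta=O(r^{\mu+1})$ such that $\varphi'=\varphi+d\beta$ is complete and torsion free.

If $n=6$ and $g_\varphi(\partial_t,\cdot)-dt=O(r^\mu)$, then $\partial_t$ is parallel for $\varphi'$, so $\varphi'$ induces a Calabi--Yau structure on $N$.
\end{lemma}
\begin{proof}
Operators and projections refer to $\varphi_N$; for the representation theory see \cite{Bryant}. For $\beta\in\Omega^2_{14}$ put
\[
\tau(\beta)=d^*{*}\big(\Theta(\varphi+d\beta)-\psi\big)=\pm{*}d\Theta(\varphi+d\beta).
\]
When $\varphi=\varphi_N$, the linearization of $\tau$ is $d^*(\frac43\pi_1+\pi_7-\pi_{27})d\beta$. By Schur's lemma, $\pi_1d\beta=0$ and $\pi_7d\beta$ is a multiple of $*(d^*\beta\wedge\varphi_N)$. Also, $\pi_{14}d^*{*}(a\wedge\varphi_N)$ is a multiple of $\pi_{14}da$ for every $1$-form $a$. Hence there is a constant $c_0\in\R$ such that
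\[
\mc P(\beta)=\pi_{14}\tau(\beta)-c_0\pi_{14}dd^*\beta
\]
has linearization $-\Delta_H$ when $\varphi=\varphi_N$.

Choose $\epsilon$ so that no critical rate of $\Delta_H$, except possibly $1-n/2$, lies within $2\epsilon$ of $1-n/2$. Then $\Delta_H:C^{2,\alpha}_{\mu+1}\to C^{0,\alpha}_{\mu-1}$ is Fredholm on $\Omega^2_{14}$. Its cokernel is dual to the space $\mc H$ of harmonic forms of rate $1-n-\mu$ \cite{LM}. We claim that the elements of $\mc H$ are $O(r^{1-n/2-2\epsilon})$. Integration by parts then shows that they are closed and coclosed.

For $\mu>-n/2$ the claim is clear. For $\mu<-n/2$ we must show that $\lambda=1-n/2$ is not critical for $p$-forms on $C$, where $p=2$, or $p=1$ and $n=6$. A harmonic form $r^{\lambda+p}(d\log r\wedge a+b)$ is closed and coclosed: integrate by parts over an annulus, and note that the two boundary terms cancel. So $a$ and $b$ are eigenforms of $\Delta_H$ on $L$ with eigenvalue $(\lambda+p)(\lambda+n-p)$. This number is negative unless $n=6$ and $p=2$. In that case it is zero, and $b_1(L)=b_2(L)=0$ gives $a=b=0$.

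Let $Z$ be a complement to the image of $\Delta_H$, consisting of smooth compactly supported forms. We have $\|\mc P(0)\|\leq c\delta$, and the derivative of $\mc P$ at $0$ differs from $-\Delta_H$ by at most $c\delta$. The contraction principle gives $\beta$ of norm at most $c\delta$ with $\mc P(\beta)\in Z$. Elliptic regularity gives $\beta=O(r^{\mu+1})$. By Stokes' theorem, $\tau(\beta)$ and $dd^*\beta$ are orthogonal to $\mc H$. Therefore $\mc P(\beta)=0$.

Put $a=d^*\beta$, so that $\pi_{14}\tau=c_0\pi_{14}da$. Since $\varphi'$ is closed, $d\Theta(\varphi')$ has type $14$ with respect to $\varphi'$. Hence $|\pi_7\tau|\leq c\delta|\pi_{14}\tau|$. The identity $\int da\wedge da\wedge\varphi_N=0$ gives $\|\pi_{14}da\|^2=2\|\pi_7da\|^2$. Since $d^*\tau=0$,
\[
0=\int\langle\tau,da\rangle=c_0\big(1+O(\delta)\big)\|\pi_{14}da\|^2.
\]
Thus $\tau=0$.

For the last claim let $\vartheta=g_{\varphi'}(\partial_t,\cdot)$. This is a Killing form on a Ricci flat manifold, so $d^*d\vartheta=0$ with respect to $g_{\varphi'}$. Since $\vartheta-dt=O(r^\mu)$ and $\mu<-2$, integration by parts gives $d\vartheta=0$. So $\vartheta$ is parallel, and it has unit length.
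\end{proof}

\begin{prop}
\label{prop:graft}
Suppose that $N$ has rate $\nu<-n/2$, and that $n=7$ or $b_2(L)=0$. Let $\varphi_E$ be an end weakly asymptotic to $C$, such that $\varphi_E$ and $\Theta(\varphi_E)$ are exact. Then $N$ carries a complete torsion free structure which differs from $\varphi_E$ by $O(r^\mu)$, for some $\mu<-n/2$.
\end{prop}
\begin{proof}
After rescaling $\varphi_E$, we may assume that $\varphi_E-\varphi_C$ has norm $\delta\ll1$ in $C^4_0$ on the end of $N$. On the fixed annulus where $d\chi\neq0$, the forms $\varphi_E-\varphi_C$ and $\Theta(\varphi_E)-\Theta(\varphi_C)$ have primitives of size $c\delta$. Cutting these off gives closed forms $\varphi$ and $\psi$. They agree with $\varphi_N$ and $\Theta(\varphi_N)$ inside the annulus, and outside it they are
\[
\varphi=\varphi_N+\varphi_E-\varphi_C,\qquad\psi=\Theta(\varphi_N)+\Theta(\varphi_E)-\Theta(\varphi_C).
\]
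There, $\Theta(\varphi)-\psi$ is a smooth function of $\varphi_N-\varphi_C$ and $\varphi_E-\varphi_C$ which vanishes when either of them does. So its $C^2_\nu$ norm is at most $c\delta$. Apply lemma \ref{lemma:perturb} with $\nu\leq\mu<-n/2$, and undo the rescaling.
\end{proof}

\begin{prop}
\label{prop:fast}
If a six dimensional Calabi--Yau cone $C$ satisfies \eqref{F}, then $b_2(L)=0$, and every Calabi--Yau end weakly asymptotic to $C$ has rate below $-3$.
\end{prop}
\begin{proof}
By theorem \ref{thm:exist} and \eqref{F}, there is an AC manifold $N$ with cone $C$ and rate below $-3$.

Suppose that $b_2(L)>0$. The images of $H^2(N)$ in $H^2(L)$ and of $H^3(N)$ in $H^3(L)$ are each other's annihilators, so one of them is non-zero. Let $\eta$ be the contact form of $L$. Harmonic $2$-forms $b$ on $L$ are basic and primitive of type $(1,1)$, and the harmonic $3$-forms are the forms $\eta\wedge b$ \cite{BG}. So for some $b\neq0$, one of the forms $\kappa=dt\wedge b$ and $\kappa=\eta\wedge b$ extends from the end to a closed form on $S^1\times N$.

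On $S^1\times C$, the form $\kappa$ has type $27$ and is $O(r^{-2})$. Its dual $*_C\kappa$ is $\pm b\wedge\omega_C$ or $\pm dt\wedge d\log r\wedge b$. This is exact, so it too has a closed extension. Put
\[
\varphi=\varphi_N+\delta\kappa,\qquad\psi=\Theta(\varphi_N)-\delta\,{*_C}\kappa.
\]
Then $\|\Theta(\varphi)-\psi\|_{C^2_{-4}}\leq c\delta$. Also $g_\varphi(\partial_t,\cdot)-dt=O(r^{-3})$, because $b$ is an infinitesimal deformation of the $\SU(3)$ structure. For small $\delta$, lemma \ref{lemma:perturb} with $\mu=-3+\epsilon$ gives an AC Calabi--Yau structure $(\omega',\Omega')$ with cone $C$. Since $[\varphi']=\delta[\kappa]\neq0$ on $S^1\times L$, one of $\omega'$ and $\Real\Omega'$ has a non-zero period on $L$. On an end of rate below $-3$, all these periods tend to zero with the radius, and hence vanish. This contradicts \eqref{F}.

Thus $b_2(L)=b_3(L)=b_4(L)=0$, and proposition \ref{prop:graft} applies to any end $E$ weakly asymptotic to $C$. It gives a smooth complete Calabi--Yau manifold $N'$ with Euclidean volume growth, quadratic curvature decay and tangent cone $C$ at infinity. By \cite[Theorem 1.2]{SZ}, such a manifold converges to its tangent cone at a polynomial rate. So $N'$ is AC, and by \eqref{F} it has rate below $-3$. Since $E$ differs from $N'$ by $O(r^\mu)$ with $\mu<-3$, the same holds for $E$.
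\end{proof}

\section{Topology of singular Calabi--Yau bubbles}
\label{sec:top}

In this section we assume the hypotheses of theorem \ref{thm:top}, with $-6<\nu<-3$. Let $(\omega,\Omega)$ be the limit structure on $\cR$. As above, $\omega$ and $\Omega$ are exact on the end. For $(\alpha,\alpha')$ equal to $(\omega,\omega^2)$ or $(\Imag\Omega,\Real\Omega)$, choose a primitive $\beta$ of $\alpha$ on the end and put
\[
I(\alpha,\alpha')=\int_\cR\big(\alpha-d(\chi\beta)\big)\wedge\alpha'.
\]
The integrand is bounded and has bounded support. Since $\alpha'$ is exact on the end, the integral does not depend on $\beta$ or $\chi$.

\begin{lemma}
\label{lemma:pairing}
If $I(\omega,\omega^2)=I(\Imag\Omega,\Real\Omega)=0$, then $Y$ is isometric to $\overline C$.
\end{lemma}
\begin{proof}
Let $u$ be as in \eqref{eq:u} and put $T=\Hess u-g$. This tensor is trace free, locally $L^2$ and $O(r^\nu)$. Let it act on forms as a derivation. For a parallel $k$-form $\alpha$, the form
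\[
\gamma_\alpha=\alpha-\tfrac1kd(\iota_{\nabla u}\alpha)=-\tfrac1kT\cdot\alpha
\]
is closed. For $k\leq3$ we have $\nu+k<0$. Radial integration from infinity then gives a primitive $\sigma=O(r^{\nu+1})$ of $\gamma_\alpha$ on the end.

Take $\beta=\frac1k\iota_{\nabla u}\alpha+\sigma$ and $\kappa=\alpha-d(\chi\beta)$. Then $\gamma_\alpha-\kappa$ has a bounded primitive which is $O(r^{\nu+1})$, and $\gamma_{\alpha'}-\alpha'$ has a locally bounded primitive. Since $2\nu+1<-5$, Stokes' theorem gives
\[
\int\gamma_\alpha\wedge\gamma_{\alpha'}=\int\kappa\wedge\gamma_{\alpha'}=I(\alpha,\alpha').
\]
Now $T\cdot\omega$ is primitive of type $(1,1)$, $T\cdot\Omega$ is primitive of type $(2,1)$, and $\gamma_{\omega^2}=\omega\wedge\gamma_\omega$. So the left hand sides are non-zero multiples of $\|T\cdot\omega\|^2$ and $\|T\cdot\Real\Omega\|^2$. These two forms determine the $J$-invariant and the $J$-anti-invariant part of $T$, respectively. Hence $T=0$, and lemma \ref{lemma:cone} applies.
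\end{proof}

We have no bounds for primitives of $\omega_i^2$ and $\Real\Omega_i$. We use their exactness only through the next lemma.

\begin{lemma}
\label{lemma:lift}
Let $\cS\subset B_\rho(p)$. Let $F$ be a Lipschitz map from $\overline B_{\rho+3}(p)$ to a manifold, smooth on $\cR$. Let $\theta$ be a closed form on the target with $F^*\theta=0$ outside $B_\rho(p)$. Then $\int F^*\theta\wedge\alpha'=0$ for $\alpha'\in\{\omega^2,\Real\Omega\}$ of complementary degree.
\end{lemma}
\begin{proof}
Passing to a tubular neighbourhood, we may assume that the target is an open set $O\subset\R^l$. Let $K$ consist of the points of $\overline B_{\rho+3}(p)$ at distance at least $\epsilon$ from $\cS$. For large $i$, the Lipschitz constant of $F\circ\Phi_i^{-1}$ on $\Phi_i(K)$ is at most twice that of $F$. Extend this map to $F_i:M_i\to\R^l$, with a Lipschitz constant independent of $i$ and $\epsilon$. For small $\epsilon$ and large $i$, we have $F_i(B_{\rho+2}(p_i))\subset O$.

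On this ball $F_i^*\theta$ is bounded and weakly closed, and it vanishes outside $B_{\rho+1}(p_i)$. Its integral against the exact form $\alpha_i'$ is therefore zero. By volume convergence and (L2), the complement of $\Phi_i(K)$ contributes at most $c\epsilon^4$ in the limit. Let $i\to\infty$ and then $\epsilon\to0$.
\end{proof}

The maps $F$ will be holomorphic.

\begin{lemma}
\label{lemma:stein}
There are a normal Stein threefold $W\subset\C^l$ and a proper, locally Lipschitz map $\pi:Y\to W$, holomorphic on $\cR$, with the following properties.
\begin{enumerate}
\item $\pi$ is biholomorphic over $W^\circ=W_\reg\bs\pi(\cS)$.
\item $\Omega$ descends to a nowhere vanishing holomorphic form on $W_\reg$. The singularities of $W$ are canonical and finite in number.
\item There is a plurisubharmonic function $P$ on $W$ with $\ddb(P\circ\pi)=\omega$ on $\cR\bs\pi^{-1}(\Sing W)$.
\end{enumerate}
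\end{lemma}
\begin{proof}
Near infinity $r^2$ is strictly plurisubharmonic, and the complex dimension is $3$. By the theorem of Rossi \cite{Rossi,AS}, a neighbourhood of infinity is the complement of a compact set in a connected normal Stein space $W$. The set $\Sing W$ is compact and analytic, hence finite. Embed $W$ properly in $\C^l$.

Let $z$ be a coordinate function. By lemma \ref{lemma:poisson}, there is a decaying Lipschitz function $v$ such that $\hat z=\chi z-v$ is harmonic on $\cR$. Then $|\bar\partial\hat z|$ is bounded, subharmonic and decaying, so it vanishes by lemma \ref{lemma:sub}. Near infinity $v$ is therefore holomorphic. By Hartogs' theorem and the maximum principle on $W$, it vanishes there. The functions $\hat z$ define a proper map $\pi$, which takes values in $W$ because $\cR$ is connected.

By Hartogs' theorem for reflexive sheaves, $\Omega$ extends from the end to $W_\reg$. It has no zeros, since a Stein space contains no compact divisors. By analytic continuation its pullback is $\Omega$, so $\pi$ is a local biholomorphism on $\cR\bs\pi^{-1}(\Sing W)$. The compact set $\pi(\cS)$ has Hausdorff dimension at most $2$, so $W^\circ$ is connected. Over $W^\circ$ the map $\pi$ is a covering, and it has degree one near infinity. This proves (1). Bounded subsets of $Y$ have finite volume, so $\Omega$ is square integrable near $\Sing W$. This proves (2). In particular, $W$ is Cohen--Macaulay.

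The map $\pi$ is locally Lipschitz, and over compact subsets of $W_\reg$ its Jacobian is bounded below. So $\omega$, viewed on $W^\circ$, is bounded on such subsets. Since $\dim\pi(\cS)\leq2$, it defines a closed positive current on $W_\reg$.

The function $|z|^2+\sum_{x\in\Sing W}\log|z-x|^2$ is a proper, strictly plurisubharmonic map $W_\reg\to\R$. By Morse theory, $W_\reg$ arises from a neighbourhood of infinity by attaching cells of dimension at least $3$. Since $\omega$ is exact near infinity, it is exact on $W_\reg$. Moreover $H^1(W_\reg,\cO)=0$, because $W$ is Stein of depth $3$. Thus $\omega=\ddb P$ on $W_\reg$. By normality, $P$ extends to a plurisubharmonic function on $W$.
\end{proof}

Fix a projective resolution $\widetilde W\to W$ which is an isomorphism over $W_\reg$ and has a simple normal crossing exceptional divisor. The form $\Omega$ is holomorphic on $\widetilde W$. From now on we often omit $\pi$ from the notation.

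\begin{lemma}
\label{lemma:Omega}
We have $I(\Imag\Omega,\Real\Omega)=0$.
\end{lemma}
\begin{proof}
The form $\kappa=\Imag\Omega-d(\chi\beta)$ is smooth, closed and compactly supported on $\widetilde W$. A holomorphic $3$-form restricts to zero on every component of the exceptional divisor. So its periods on that divisor vanish, and it is exact in a neighbourhood of the divisor. Hence $\kappa$ is cohomologous, with compact supports on $\widetilde W$, to a form $\kappa'$ compactly supported in $W_\reg$. Therefore
\[
I(\Imag\Omega,\Real\Omega)=\int_{\widetilde W}\kappa'\wedge\Real\Omega=\int_\cR\pi^*\kappa'\wedge\Real\Omega.
\]
Extend $\kappa'$ to a closed form on a neighbourhood of $W$ in $\C^l$, by a tubular retraction along $W_\reg$ and by zero near $\Sing W$. Now apply lemma \ref{lemma:lift} with $F=\pi$.
\end{proof}

For $\omega$ the map $\pi$ is not enough, since it may contract divisors. We construct a finer map from the poles of $P$. Let $\nu(P,E)$ denote the generic Lelong number along a prime divisor $E$, normalized by $\nu(\log|h|^2,E)=\operatorname{ord}_Eh$. For an ideal $\mathfrak a$, write $|\mathfrak a|^2$ for the sum of the squared moduli of a set of generators.

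\begin{lemma}
\label{lemma:ideals}
There are finitely many ideals $\mathfrak a_k\subset\cO_W$, cosupported in $\Sing W$, and numbers $t_k>0$, such that $P_0=\sum t_k\log|\mathfrak a_k|^2$ has the following properties. Near $\Sing W$ we have $P\leq P_0+c$. For every crepant exceptional divisor $E$ over $W$ we have $\nu(P_0,E)=\nu(P,E)$.
\end{lemma}
\begin{proof}
We treat each singular point separately. An isolated singularity has an affine algebraic model $W_0$ \cite{Artin}. Let $X\to W_0$ be a crepant $\Q$-factorial terminalization. Its exceptional divisors $E_j$ are all the crepant exceptional divisors. Put $a_j=\nu(P,E_j)$ and $D=-\sum a_jE_j$.

By \cite[Corollary 1.3.2]{BCHM}, $X$ is a Mori dream space over $W_0$. The $D$-minimal model program therefore ends with a birational contraction $X\dashrightarrow X'$ over $W_0$, such that the transform $D'$ of $D$ is nef. The nef exceptional divisors on $X'$ form a rational polyhedral cone, spanned by semiample divisors. So $D'=\sum t_kD_k$, with $t_k>0$ and $D_k$ exceptional, Cartier and base point free. By the negativity lemma $-D_k$ is effective. Hence $\cO_{X'}(D_k)=\mathfrak a_k\cO_{X'}$ for an ideal $\mathfrak a_k$.

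Let $h_k$ be a local generator of $\mathfrak a_k\cO_{X'}$. By Siu's decomposition theorem, $P-\sum t_k\log|h_k|^2$ is plurisubharmonic on $X'_\reg$. By normality it is locally bounded above on $X'$. This gives $P\leq P_0+c$, and in particular $\nu(P_0,E_j)\leq a_j$. On a common resolution, the pullback of $D$ minus the pullback of $D'$ is effective, as for any minimal model program. Its coefficient along $E_j$ is $\nu(P_0,E_j)-a_j$. So equality holds.
\end{proof}

\begin{lemma}
\label{lemma:omega}
We have $I(\omega,\omega^2)=0$.
\end{lemma}
\begin{proof}
We work in a large ball of $Y$, which we shrink slightly when necessary. Choose holomorphic functions on $W$ that generate the $\mathfrak a_k$ near the image of the ball. Put $v=P_0-P$, so that $v\geq-c$. The generators define a meromorphic map $F$ from $\cR$ to a product of projective spaces. Give this product the K\"ahler form $\omega_0=\sum t_k\omega_{FS}$, where $\omega_{FS}=\ddb\log|Z|^2$.

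\textit{Step 1: $v$ is smooth and $F$ is holomorphic on $\cR$.}
Let $H\subset\cR$ be a prime divisor mapped into $\Sing W$. The meromorphic lift $\cR\dashrightarrow\widetilde W$ is holomorphic at a general point of $H$, and it pulls back $\Omega$ to a form without zeros. So it is a local biholomorphism there, and it maps $H$ into a crepant divisor. By lemma \ref{lemma:ideals}, $\nu(P,H)=\nu(P_0,H)$.

Locally on $\cR$, let $h_k$ be the greatest common divisor of the generators of $\mathfrak a_k$. By the support theorem for closed currents, $P-\sum t_k\log|h_k|^2$ is a potential for $\omega$, and so it is smooth. Hence $v$ differs from $\sum t_k\log|\mathfrak a_k/h_k|^2$ by a smooth function. Since $v\geq-c$, the ideals $\mathfrak a_k/h_k$ have no zeros. This proves the claim, and gives
\[
F^*\omega_0=\omega+\ddb v.
\]

\textit{Step 2: $v$ is bounded and $F$ is Lipschitz.}
Put $\Box=\tr_\omega\ddb$ and $e=\tr_\omega F^*\omega_0$. Then $\Box v=e-3$, so $\Box\exp(\delta v)\geq-3\delta\exp(\delta v)$. By Skoda's integrability theorem on $\widetilde W$, the function $\exp(-4\delta P)$ is locally integrable with respect to $\Omega\wedge\overline\Omega$ for small $\delta>0$. Since $P_0$ is bounded above, $\exp(\delta v)\in L^4$. By lemma \ref{lemma:sub}, $v$ is bounded.

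Test $\Box v=e-3$ against $\zeta_\epsilon$ times a fixed cutoff function. This shows that $e\in L^1$. Since $\cR$ is Ricci flat, the Chern--Lu inequality gives $\Box\log e\geq-Ae$ where $e>0$, for some constant $A>0$. Hence $\Box(\log e+Av)\geq-3A$. The function $w=(e\exp(Av))^{1/4}$ therefore lies in $L^4$ and satisfies $\Box w\geq-Aw$. By lemma \ref{lemma:sub} it is bounded, and so is $e$. By (L1), $F$ extends to a Lipschitz map across $\cS$.

\textit{Step 3: conclusion.}
Take $\chi$ supported where $\pi$ is an embedding, and take the ball much larger than the support of $1-\chi$. Extend $\chi P_0$ to a smooth function on $\C^l$. Apply lemma \ref{lemma:lift} to the map $(\pi,F)$ and the closed form $\theta=\omega_0-\ddb(\chi P_0)$. The pullback of $\theta$ is
\[
\big(\omega-\ddb(\chi P)\big)+\ddb\big((1-\chi)v\big),
\]
which vanishes where $\chi=1$. The first term pairs with $\omega^2$ to give $I(\omega,\omega^2)$. The second gives a multiple of $\int\Box((1-\chi)v)$. This integral is zero, because $v$ and $\Box v$ are bounded and $\int|\Box\zeta_\epsilon|\to0$.
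\end{proof}

\begin{proof}[Proof of theorem \ref{thm:top}]
Combine lemmas \ref{lemma:pairing}, \ref{lemma:Omega} and \ref{lemma:omega}.
\end{proof}

\section{Proofs of theorems \ref{thm:NK} and \ref{thm:G2}}
\label{sec:proofs}

Both proofs start in the same way. Suppose that $\overline C$ is a tangent cone of a Gromov--Hausdorff limit of closed nearly K\"ahler or nearly $G_2$ manifolds. A diagonal argument gives such manifolds $M_i$, at scales $\lambda_i\to0$, which converge to $(\overline C,o)$. The limit has dimension $n$, so there is no collapse \cite{CC}.

Proposition \ref{prop:bubble} gives a bubble $Y$ with cone $C$ which is not isometric to $\overline C$. Its regular set carries a torsion free structure, weakly asymptotic to a parallel structure on $C$. In both cases we reach a contradiction by showing that $Y$ is isometric to $\overline C$. The statements about conifolds then follow, because the model cone of a conical singularity is its tangent cone.

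\begin{proof}[Proof of theorem \ref{thm:NK}]
By lemma \ref{lemma:F}, the limiting structure on $C$ satisfies \eqref{F}. By proposition \ref{prop:fast}, the end of $Y$ has rate below $-3$. The forms $\omega_i^2$ and $\Real\Omega_i$ are exact, so theorem \ref{thm:top} shows that $Y$ is isometric to $\overline C$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:G2}]
Now $L=\CP^3$. The cone has holonomy $G_2$, so the limiting structure is $\pm\varphi_C$, and the sign plays no role. Write $\psi=\Theta(\varphi)$.

\textit{Step 1: the rate.}
On the end, $\varphi$ is exact because $b_3(L)=0$. The form $\psi$ is exact there because it is a limit of exact forms. By proposition \ref{prop:graft}, we can graft the end onto the Bryant--Salamon manifold $\Lambda^2_-S^4$, which has rate $-4$ \cite{BS}. Call the resulting complete $G_2$ manifold $N'$.

The link has no infinitesimal Einstein deformations \cite{MS}. By the theorem of Cheeger and Tian on integrable cones \cite{CT}, $N'$ converges to $C$ at a polynomial rate. Karigiannis and Lotay \cite{KL} prove that every AC $G_2$ manifold with this cone is a Bryant--Salamon manifold. So the end of $Y$ has some rate $\mu\in(-4,-7/2)$.

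\textit{Step 2: symmetries.}
We extend the symmetries of $C$ to $Y$, following the idea used in \cite{KL} for smooth manifolds. Let $X_C$ be the vector field on $C$ generated by an element of $\mathfrak{sp}(2)$. Since $\Delta(\chi X_C)=O(r^{\mu-1})$, lemma \ref{lemma:poisson} gives a locally bounded harmonic vector field $X=X_C+O(r^{\mu+1})$ on $\cR$. Its divergence and its curl $*(dX^\flat\wedge\psi)$ are harmonic, locally $L^2$ and $O(r^\mu)$. They vanish by lemma \ref{lemma:sub}. Hence $\gamma=\mc L_X\varphi$ has type $27$, and $\mc L_X\psi=-{*}\gamma$.

The closed $3$-form $\iota_{X_C}\psi_C$ equals $d\sigma$ for some $\sigma$. Then $\vartheta=\iota_X\psi-d(\chi\sigma)$ is bounded and $O(r^{\mu+1})$. Since $2\mu+1<-6$, Stokes' theorem gives
\[
\|\gamma\|^2=-\int\gamma\wedge d\vartheta=0.
\]
So $X$ preserves $\varphi$. By lemma \ref{lemma:sub}, a harmonic field that is locally $L^2$ and decays is zero. Therefore $X_C\mapsto X$ is a Lie algebra homomorphism. With $u$ as in \eqref{eq:u}, the function $X(u)$ is harmonic, bounded and decaying, so it also vanishes.

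Thus $\Sp(2)$ acts near infinity, preserving $\varphi$, and it is transitive on the level sets of $u$. These are diffeomorphic to $\CP^3$, so they are the homogeneous space $\Sp(2)/\mathrm U(1)\Sp(1)$.

\textit{Step 3: the end is conical.}
The isotropy representation has two inequivalent irreducible summands, of dimensions $2$ and $4$. Decompose $\omega_L=\omega_1+\omega_2$ accordingly. The invariant $2$-forms are spanned by $\omega_1$ and $\omega_2$, and the invariant $3$-forms by $\Real\Omega_L$ and $\Imag\Omega_L$. So every exact invariant $4$-form is a multiple of $\omega_L^2$.

On an orbit, $\varphi$ induces an $\SU(3)$ structure with $2$-form $a\omega_1+b\omega_2$, where $ab\neq0$. The form $\psi$ restricts to $\pm\frac12(a\omega_1+b\omega_2)^2$. Since $\psi$ is exact, $a=b$. Hence $g=dt^2+|a(t)|g_L$, where $t$ is the distance from a fixed orbit. A Ricci flat metric of this form is a cone. So, near infinity, $Y$ is isometric to $C$.

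\textit{Step 4: continuation.}
On $C$ we have $|\Rm|=c_1r^{-2}$ for a constant $c_1>0$. Let $\cR'$ be the component of $\{\Rm\neq0\}\subset\cR$ which contains the end, and put $\hat u=c_1/(2|\Rm|)$ on $\cR'$. Ricci flat metrics are real analytic, so the identities $\Hess\hat u=g$ and $|\nabla\hat u|^2=2\hat u$ hold on all of $\cR'$. By the second identity, $\hat u$ stays bounded along paths of finite length. So $\cR'$ is closed in $\cR$, and $\cR'=\cR$. By lemma \ref{lemma:cone}, $Y$ is isometric to $\overline C$.
\end{proof}

\end{document}
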